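\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\DM}{\mathsf{DM}}
\newcommand{\CHM}{\mathsf{CHM}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sMG}{\mathsf{MG}}
\newcommand{\Gr}{\mathsf{Gr}}
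\newcommand{\Fil}{\mathsf{Fil}}
\newcommand{\gm}{\textup{gm}}
\newcommand{\fil}{\textup{fil}}
\newcommand{\gr}{\textup{gr}}
\newcommand{\GL}{\textup{GL}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\PMod}{\operatorname{PMod}}
\newcommand{\CAlg}{\operatorname{CAlg}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Cone}{\operatorname{Cone}}

\begin{document}

\title{Mixed motives and motivic Galois groups: Arbitrary varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper concerns the decomposition of the motivic Galois group of mixed
motives into a unipotent part and a pure part. Iwanari \cite{Iw} obtained such a
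decomposition for the mixed motives generated by certain abelian varieties over
number fields. We obtain one for the mixed motives generated by an arbitrary
collection of smooth projective varieties, in any characteristic.

\vspace{2mm}

We begin with the groups in question. Let $k$ be a perfect field. This is no
restriction, since motives with rational coefficients do not change under purely
inseparable extensions. Let $\cV$ be a class of smooth projective $k$-schemes.
We always enlarge $\cV$ so that it contains $\mathbb{P}^1$ and is stable under
finite products, finite sums and connected components.
Let $\DM_\cV^\otimes$ be the symmetric monoidal stable $\infty$-category of mixed
motives generated by the motives of the members of $\cV$ and their duals.
Let $\sR$ be a \emph{classical realization}: the Betti, de Rham, $l$-adic or rigid
realization. By \cite{Tan}, the automorphisms of $\sR$ on $\DM^\otimes_\cV$ form a
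derived affine group scheme $\sMG(\cV)$ over the coefficient field $K$.
Its coarse moduli space $MG(\cV)$ is the motivic Galois group of
$\DM_\cV^\otimes$. No motivic $t$-structure is involved in this definition.

The conjectural picture of mixed motives due to Beilinson and Deligne predicts
\begin{equation}\label{conj}
MG(\cV)\simeq UG(\cV)\rtimes MG_{num}(\cV), \tag{$*$}
\end{equation}
where $UG(\cV)$ is pro-unipotent and $MG_{num}(\cV)$ is the Tannaka dual of the
category $NM_\cV$ of numerical motives generated by $\cV$; see
\cite[Section 1]{Iw}. Beyond mixed (Artin-)Tate motives, the closest earlier
results are the following two.

Iwanari \cite[Theorem 1.1, Corollary 1.2]{Iw} proved \eqref{conj} for the $l$-adic
realization when $\cV$ is generated by an abelian variety $X$ over a number field
of one of three kinds: $X$ has geometric endomorphism ring $\ZZ$ and its dimension
avoids an exceptional set, $X$ is an elliptic curve, or $X$ is an absolutely simple
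CM abelian variety of prime dimension (complex multiplications being defined over
$k$). His proof uses the density of the image of Galois in $MG_{num}(\cV)$. For a
general $X$ this density is equivalent to the Tate conjecture for all powers of $X$.

When $k\subset\CC$ and $\cV$ consists of \emph{all} smooth projective schemes,
Ayoub's motivic Galois group \cite{Ay1} is isomorphic to that of Nori, by Choudhury
and Gallauer \cite{CG}. Its reductive quotient is then Andr\'e's group \cite{A1},
by \cite{Ar}. This result does not pass to subcategories. For a complex abelian
variety $X$, the image of the group of all motives in $\GL(H_1(X))$ is the
Mumford-Tate group \cite[Th\'eor\`eme 0.6.2]{A1}, which equals the group of numerical
motives of $X$ only if the Hodge conjecture holds for all powers of $X$.

\vspace{2mm}

Let $MG_{pure}(\cV)$ be the group of degree-preserving tensor automorphisms of
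cohomology on the Chow motives generated by $\cV$. Our main result is as follows
(see Theorem~\ref{main}).

\begin{Theorem}\label{intro1}
Let $k$ and $\cV$ be arbitrary, and let $\sR$ be any classical realization.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item There is a split exact sequence of affine group schemes over $K$
\[
1\to UG(\cV)\to MG(\cV)\to MG_{pure}(\cV)\to 1
\]
in which $UG(\cV)$ is connected and pro-unipotent.
\item If $k$ has characteristic zero, $MG_{pure}(\cV)$ is the Tannaka dual of
Andr\'e's motives modelled on $\cV$. In any characteristic, it is $MG_{num}(\cV)$
if homological and numerical equivalence agree on $\cV$. In both cases $UG(\cV)$ is
the unipotent radical of $MG(\cV)$ and $MG_{pure}(\cV)$ is the reductive quotient.
\item Suppose that homological and numerical equivalence agree on $\cV$, or that
$k$ has characteristic zero and the K\"unneth projectors of the members of $\cV$
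are algebraic. Then the derived group itself decomposes:
\[
\sMG(\cV)\simeq\sU(\cV)\rtimes MG_{pure}(\cV),
\]
where $\sU(\cV)$ has coarse moduli space $UG(\cV)$.
\end{enumerate}
\end{Theorem}

\begin{Corollary}\label{intro2}
The decomposition \eqref{conj} and its derived form hold for every classical
realization in the following cases.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item $k$ has characteristic zero, and $\cV$ is generated by any collection of
abelian varieties, curves, surfaces and complete intersections in projective spaces.
\item $k$ has positive characteristic, and $\cV$ is generated by any collection of
abelian varieties.
\end{enumerate}
\end{Corollary}

Thus the main theorem of \cite{Iw} holds with no hypothesis on the abelian variety
or on the field. Part (ii) of the corollary uses the Hodge conjecture for CM abelian
varieties, proved in the recent preprint \cite{OAI} (see the report \cite{Mi3}).
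No other result of this paper depends on that preprint.

For general $\cV$ the right hand side of \eqref{conj} is defined as soon as the
K\"unneth projectors are algebraic \cite{Ja}. In that generality we prove the
following (see Theorem~\ref{numerical}).

\begin{Theorem}\label{intro3}
Suppose that the K\"unneth projectors of the members of $\cV$ are algebraic.
This holds for all smooth projective schemes if $k$ is algebraic over a finite field.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item There is a realization $\sR_{num}$ of $\DM_\cV^\otimes$, with the same Betti
numbers as $\sR$ on $\cV$, for which \eqref{conj} and its derived form hold.
\item If $\cV$ is generated by one scheme, then \eqref{conj} holds for $\sR$ itself,
even as an abstract isomorphism, if and only if homological and numerical
equivalence agree on $\cV$.
\end{enumerate}
\end{Theorem}

So we do not prove \eqref{conj} for classical realizations and all varieties:
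what separates Theorem~\ref{intro1} from that statement is Grothendieck's standard
conjecture on numerical equivalence. Nor do we prove that $MG_{pure}(\cV)$ is always
pro-reductive in positive characteristic. Over a finite field this would imply the
semisimplicity of Frobenius, which is a central element.

\vspace{2mm}

We do not look for a large subgroup of $MG(\cV)$ of arithmetic or Hodge-theoretic
origin. We let $MG_{pure}(\cV)$ itself act on the realization of every mixed motive.
There are two ingredients:
\begin{itemize}
\item By Bondarko's theory of weights \cite{Bo}, in the $\infty$-categorical form due
to Sosnilo \cite{So} and Aoki \cite{Ao}, a tensor functor on mixed motives is determined
by its restriction to an $\infty$-category of Chow motives. If the functor is graded
by weights, this restriction has values in an ordinary category, so that it is acted
on by $MG_{pure}(\cV)$. The derived decomposition follows by obstruction theory.
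\item The classical realizations admit such a grading. This is a form of the principle
that purity implies formality, for which see Cirici and Horel \cite{CH} in the Betti
case. The proof we give adapts the splitting of filtered fiber functors in
\cite{Sa}, \cite{Zi}.
\end{itemize}
Theorem~\ref{intro3} uses in addition the monoidal sections of Andr\'e and Kahn \cite{AK1}.

\vspace{2mm}

The paper is arranged as follows. Section 2 fixes notation. In Section 3 we prove
the decomposition for an abstract $\infty$-category with weights and a graded fiber
functor. In Section 4 we deduce the results above. The final Section constructs the
gradings on the classical realizations; it does not depend on the theorems of Section 4.

\section{Notation and Convention}

\subsection{Symmetric monoidal $\infty$-categories}
We follow \cite{HA}. Throughout, $K$ is a field of characteristic zero.
We write $\Mod_K$, $\PMod_K$ and $\CAlg_K$ for the $\infty$-categories of complexes,
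perfect complexes and commutative differential graded algebras over $K$.
Degrees are cohomological, and graded algebras are commutative with the Koszul sign rule.
A \emph{discrete} algebra is an ordinary commutative $K$-algebra.

A \emph{rigid category} is a small, idempotent complete, $K$-linear symmetric monoidal
stable $\infty$-category $\cC$ in which every object is dualizable.
A \emph{tensor functor} is a $K$-linear symmetric monoidal exact functor, and
$\Isom(-,-)$ and $\Aut(-)$ denote spaces of equivalences of tensor functors.
A \emph{fiber functor} is a tensor functor $\omega:\cC\to\Mod_K$; its values lie in $\PMod_K$.

\subsection{Graded and filtered complexes}
Let $\Gr=\Fun(\ZZ,\Mod_K)$, with $\ZZ$ discrete, carry the convolution product.
We call $C_w$ the component of \emph{weight} $w$ of $C\in\Gr$, and put
$|C|=\bigoplus_wC_w$. We use the $t$-structure on $\Gr$ for which
\[
C\text{ is connective}\iff H^i(C_w)=0\text{ for all }i>w.
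\]
It is compatible with tensor products. Its heart $\Gr^\heartsuit$ consists of those $C$
for which $C_w$ is concentrated in degree $w$, and is the ordinary symmetric monoidal
category of graded vector spaces.

Let $t$ be a variable of weight $1$ and degree $0$, and put $\Fil=\Mod_{K[t]}(\Gr)$.
An object of $\Fil$ is a sequence $\cdots\to C_{w-1}\to C_w\to\cdots$.
Base change to $K$ is written $C\mapsto C/t$. Under the equivalence
$\Mod_{K[t^{\pm1}]}(\Gr)\simeq\Mod_K$, base change to $K[t^{\pm1}]$ is
$C\mapsto C_\infty=\varinjlim_wC_w$ on $\Fil$, and is $C\mapsto|C|$ on $\Gr$.

\subsection{Derived group schemes}
A derived affine group scheme is a group object of $\CAlg_K^{op}$, and a homomorphism is a
map of the underlying simplicial objects \cite[Appendix]{Tan}.
We write $\sG\simeq\sU\rtimes\Gamma$ if there are homomorphisms
$\Gamma\to\sG\to\Gamma$ whose composite is the identity, and $\sU$ is the fiber of the second.
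If $R\mapsto\pi_0\sG(R)$ is representable on discrete algebras by an affine group scheme,
then this group scheme has the universal property of the coarse moduli space of
\cite{Tan}, \cite[Section 4.1]{Iw}. By Lemma~\ref{lift} below, this is always the case.

\section{Galois groups of weighted $\infty$-categories}

In this Section we prove the categorical form of Theorem~\ref{intro1}.

\subsection{}

\begin{Definition}
A \emph{weighted category} is a rigid category $\cC$ with a full subcategory $\cA$ such that:
\begin{itemize}
\item $\cA$ contains the unit and is closed under finite sums, retracts, tensor products and duals;
\item $\cA$ generates $\cC$ under shifts, cones and retracts;
\item $\Ext^i_\cC(M,N)=0$ for $M,N\in\cA$ and $i>0$.
\end{itemize}
\end{Definition}

Then $\cA$ is the heart of a bounded weight structure on $\cC$
\cite[Theorem 4.3.2, Proposition 5.2.2]{Bo}. Moreover $\Ind(\cC)$ is the symmetric monoidal
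stable presentable $\infty$-category freely generated by the additive symmetric monoidal
$\infty$-category $\cA$ (\cite[Proposition 3.3]{So}, \cite[Lemma 4.2]{Ao}).
Applying this both to $\cC$ and to $\PMod_K$, we get the following extension property.
\begin{itemize}
\item[(E)] For a $K$-linear symmetric monoidal stable presentable $\infty$-category $\cD$,
restriction is an equivalence from the space of tensor functors $\cC\to\cD$ to the space of
$K$-linear additive symmetric monoidal functors $\cA\to\cD$.
\end{itemize}

\begin{Definition}
A fiber functor $\omega$ on $\cC$ is \emph{split} if $\omega\simeq|\omega'|$ for some tensor
functor $\omega':\cC\to\Gr$ with $\omega'(\cA)\subset\Gr^\heartsuit$.
It satisfies the \emph{K\"unneth condition} if, for all $M\in\cA$ and $w\in\ZZ$, the projector of
$H^*\omega(M)$ onto $H^w\omega(M)$ is induced by an endomorphism of $M$.
\end{Definition}

Fix a fiber functor $\omega$. For $R\in\CAlg_K$ put $\sG(R)=\Aut(\omega\otimes R)$.
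For discrete $R$ put $G(R)=\pi_0\sG(R)$, and let $G_{pure}(R)$ be the group of degree-preserving
tensor automorphisms of $M\mapsto H^*\omega(M)\otimes R$ on the homotopy category $\textup{h}\cA$.
Thus $G_{pure}$ is a closed subgroup scheme of a product of general linear groups.
Passing to cohomology gives a homomorphism $\rho:G\to G_{pure}$.

\begin{Theorem}\label{abstract}
Let $\omega$ be a fiber functor on a weighted category.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item $G$ is an affine group scheme, and the kernel $U$ of $\rho$ is connected and pro-unipotent.
\item If $\omega$ is split, there is a homomorphism $\sigma:G_{pure}\to G$ with
$\rho\sigma=\textup{id}$. Hence $G\simeq U\rtimes G_{pure}$.
\item Suppose that $\omega$ is split and satisfies the K\"unneth condition, and that $G_{pure}$ is
pro-reductive. Then $\sigma$ and $\rho$ come from a decomposition $\sG\simeq\sU\rtimes G_{pure}$,
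and $U$ is the coarse moduli space of $\sU$.
\end{enumerate}
\end{Theorem}

\subsection{}
We need three lemmas. The first is a form of the tannakian constructions of \cite{Ay1} and \cite{Tan}.
Let $\cC$ be a rigid category, let $\cD$ be $\Mod_K$ or $\Gr$, and let $\Lambda\in\CAlg(\cD)$.
Let $\alpha:\cC\to\cD$ and $\beta:\cC\to\Mod_\Lambda(\cD)$ be tensor functors.
Extend them to $\cD$-linear colimit-preserving functors on $\cE=\Ind(\cC)\otimes_K\cD$.
Let $u$ be the right adjoint of $\alpha$, and put $E=u(\mathbf{1})\in\CAlg(\cE)$.

\begin{Lemma}\label{isom}
The $\Lambda$-algebra $\beta(E)$ corepresents
$R\mapsto\Isom(\beta\otimes_\Lambda R,\alpha\otimes R)$. An equivalence $\theta$ corresponds to the map
\[
\beta(E)\to\beta(E)\otimes_\Lambda R\xrightarrow{\theta}\alpha(E)\otimes R\to R,
\]
where the last arrow comes from the counit $\alpha u(\mathbf 1)\to\mathbf 1$.
\end{Lemma}

\begin{proof}
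The category $\cE$ is generated by compact dualizable objects, and $\alpha$ is essentially surjective
and preserves compact objects. So $u$ is conservative, preserves colimits and satisfies the projection
formula. Hence $\alpha$ is identified with the free module functor $\cE\to\Mod_E(\cE)$
\cite[Proposition 5.29]{MNN}. By the universal property of module categories
\cite[Corollary 4.8.5.21]{HA}, a map $\beta(E)\to R$ is the same as a factorization of
$\beta\otimes_\Lambda R$ through $\alpha$ by a $\cD$-linear colimit-preserving symmetric monoidal functor
$\cD\to\Mod_R(\cD)$. The space of such functors is contractible and contains $(-)\otimes R$.
So a factorization is an equivalence $\theta$, and the algebra map is recovered by applying the
factorizing functor to the counit.
\end{proof}

In particular $\sG=\Spec B$, where $B=\omega(E)$ is obtained from $\alpha=\beta=\omega$.
By the K\"unneth formula $H^*(B)$ is a graded Hopf algebra. It may be nonzero in degrees of both signs.

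\begin{Lemma}\label{smooth}
Let $\cH$ be a graded commutative Hopf algebra over $K$, possibly with a second grading by weight.
Its Andr\'e-Quillen cotangent complex, as a graded algebra, is the free $\cH$-module $\Omega_{\cH/K}$
placed in simplicial degree zero. Consequently its Andr\'e-Quillen cohomology $D^s(\cH/K;-)$ vanishes
for $s>0$, and graded algebra maps out of $\cH$ lift along graded square-zero extensions.
\end{Lemma}

\begin{proof}
We have $\Omega_{\cH/K}\simeq\cH\otimes\mathfrak m/\mathfrak m^2$, where $\mathfrak m$ is the augmentation ideal.
It remains to see that the higher homology of the cotangent complex vanishes.
As $\cH$ is the filtered union of its finitely generated graded Hopf subalgebras, we may assume that it is
finitely generated. We may also retain only the parity of the degree.
Then $\cH$ is, as a superalgebra, the tensor product of an exterior algebra and the coordinate ring of an
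algebraic group \cite[Theorem 4.5]{Ma}. The first factor is free, and the second is smooth by Cartier's theorem.
\end{proof}

\begin{Lemma}\label{lift}
Let $P\in\CAlg_K$, and suppose that the graded algebra $H^*(P)$ admits a graded Hopf algebra structure.
Then for every discrete $R$ the map
\[
\pi_0\Map_{\CAlg_K}(P,R)\to\Hom_{\textup{graded algebras}}(H^*(P),R)
\]
is bijective.
\end{Lemma}

\begin{proof}
We use Bousfield's obstruction theory \cite{Bou}, in the way explained in \cite{JN}.
Let $P_\bullet\to P$ be the monadic resolution by free commutative algebras, and put
$Y^\bullet=\Map(P_\bullet,R)$, so that $\Map(P,R)\simeq\operatorname{Tot}Y^\bullet$.
In characteristic zero cohomology commutes with free commutative algebras, so $H^*(P_\bullet)$ is the monadic
resolution of $H^*(P)$. Therefore $\pi^0\pi_0Y^\bullet=\Hom(H^*(P),R)$, and for an element $f$ of this set
\[
\pi^s\pi_j(Y^\bullet,f)=D^s(H^*(P)/K;R[-j]),\qquad j\ge1.
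\]
The obstructions to lifting $f$ to $\operatorname{Tot}Y^\bullet$ lie in $\pi^{j+1}\pi_j$, and those to the
uniqueness of the lift lie in $\pi^j\pi_j$. By Lemma~\ref{smooth} all groups with $s>0$ vanish.
So there is no obstruction, and the spectral sequence collapses, leaving no $\lim^1$ term.
\end{proof}

\subsection{}
For $R\in\CAlg(\Gr)$ let $\cF(R)\subset\Mod_R(\Gr)$ be the full symmetric monoidal subcategory of the objects
$V\otimes R$, with $V\in\Gr^\heartsuit$ finite dimensional. Its mapping spaces are
\begin{equation}\label{maps}
\Map(V\otimes R,W\otimes R)\simeq\Map_{\Gr}(V\otimes W^\vee,R).
\end{equation}
In particular $\cF(R)$ is an ordinary category when $R\in\Gr^\heartsuit$.

\begin{proof}[Proof of Theorem~\ref{abstract} (i) and (ii)]
By Lemma~\ref{lift}, $G$ is the spectrum of the quotient of $H^*(B)$ by the ideal generated by the elements of
nonzero degree. It acts on $H^*\omega(M)$ for every $M\in\cC$, compatibly with long exact sequences.

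This family of representations is faithful. Indeed, suppose that $g\in G(R)$ acts trivially on all of them.
Since $E$ is a filtered colimit of objects of $\cC$, it acts trivially on $H^*\omega(E)\otimes R$.
By the formula in Lemma~\ref{isom}, $g$ and $1$ induce the same map $H^*(B)\to R$. So $g=1$ by Lemma~\ref{lift}.

The objects $M$ for which $H^*\omega(M)$ is an iterated extension of trivial representations of $U$ include $\cA$,
and are closed under shifts, cones and retracts. Hence they exhaust $\cC$. Thus $U$ embeds in a product of
unipotent algebraic groups. It is therefore pro-unipotent, and connected since $K$ has characteristic zero.
This proves (i).

For (ii) we may assume $\omega=|\omega'|$. On $\cA$ the functor $\omega'$ is then $H^*\omega$.
Let $R$ be discrete, placed in weight zero. The functor $\omega'\otimes R$ carries $\cA$ into the ordinary category
$\cF(R)$. By (E), the space $\Aut(\omega'\otimes R)$ is therefore the discrete group $G_{pure}(R)$.
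Applying $|-|$ gives a homomorphism $G_{pure}(R)\to\sG(R)$, natural in $R$.
The induced homomorphism $\sigma:G_{pure}\to G$ satisfies $\rho\sigma=\textup{id}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{abstract} (iii)]
Write $\Gamma=G_{pure}$ and $O=\cO(\Gamma)$. Let $B'\in\CAlg(\Gr)$ corepresent $R\mapsto\Aut(\omega'\otimes R)$,
as in Lemma~\ref{isom}. The functor $|-|$ on algebras is left adjoint to $R\mapsto R[t^{\pm1}]$, so
$\sG=\Spec|B'|$ as a derived group scheme.

\vspace{1mm}
{\it Step 1: $B'$ is connective, and its truncation to the heart is $O$.}
Let $R'\to R$ be the connective cover of an algebra in $\Gr$. By \eqref{maps}, $\cF(R')\to\cF(R)$ is an equivalence.
By (E) we get $\Map(B',R')\simeq\Map(B',R)$. Taking $R=B'$, we see that $B'$ is a retract of its connective cover,
and so is connective.

Now let $R$ be an algebra in $\Gr^\heartsuit$. By (E), $\Map(B',R)$ is the group of tensor automorphisms of the
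functor $H^*\omega\otimes R$ from $\textup{h}\cA$ to graded $R$-modules.
By the K\"unneth condition such an automorphism preserves each $H^w\omega(M)\otimes R$.
It also preserves the total degree, so it is defined over $R_0$.
Thus $\Map(B',R)=\Gamma(R_0)$, which proves the claim.

Put $\cH=H^*(B')$, and grade it by $\delta=(\text{weight})-(\text{degree})$.
We have shown that $\cH$ lives in $\delta\ge0$, and that its part with $\delta=0$ is $O$, placed in weight and
degree zero. So $O$ is both a Hopf subalgebra and a Hopf quotient of $\cH$.

\vspace{1mm}
{\it Step 2: A vanishing statement.}
Let $W$ be a finite dimensional representation of $\Gamma$, regarded as an $\cH$-comodule in $\delta=0$.
The cobar complex $W\otimes\cH^{\otimes\bullet}$ computes the group cohomology $H^s(\Spec\cH,W)$. We claim that
\begin{equation}\label{vanish}
H^s(W\otimes\cH^{\otimes\bullet})\ \text{ is concentrated in }\delta\ge s.
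\end{equation}
The graded group $\Spec\cH$ is the semidirect product of $\Gamma$ and the normal subgroup $\Spec\cH'$, where
$\cH'=\cH\otimes_OK$. Since $\Gamma$-invariants are exact, the Hochschild-Serre spectral sequence gives
$H^s(\Spec\cH,W)=(H^s(\Spec\cH',K)\otimes W)^\Gamma$.
The augmentation ideal of $\cH'$ lives in $\delta\ge1$, so the $s$-th term of its reduced cobar complex lives in
$\delta\ge s$. This proves \eqref{vanish}.

\vspace{1mm}
{\it Step 3: The retraction.}
Let $B^\bullet$ and $O^\bullet$ be the cosimplicial algebras that encode the two group structures, so that
$B^m=(B')^{\otimes m}$ and $O^m=O^{\otimes m}$.
Truncation gives $B^\bullet\to O^\bullet$, hence a homomorphism $\Gamma\to\sG$ that induces $\sigma$.
Let $C^\bullet$ be the weight zero part of $B^\bullet$. It is a connective algebra in $\Fun(\Delta,\Mod_K)$ with
$H^0(C^\bullet)=O^\bullet$. We shall construct a section of $C^\bullet\to O^\bullet$.

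The $n$-th stage of the Postnikov tower of $C^\bullet$, $n\ge1$, is a square-zero extension of the previous stage by
$N[n]$, where $N=H^{-n}(C^\bullet)$ \cite[Corollary 7.4.1.28]{HA}.
The cotangent complex of $O^\bullet$ is computed termwise, and is $\Omega_{O^\bullet/K}$ by Lemma~\ref{smooth}.
So the obstruction to lifting a section from stage $n-1$ to stage $n$ lies in the group
$\Ext^{n+1}(\Omega_{O^\bullet/K},N)$, taken in cosimplicial $O^\bullet$-modules.

Identify $\Spec O^m$ with $\Gamma\backslash\Gamma^{m+1}$. A representation $V$ of $\Gamma$ defines a cosimplicial
$O^\bullet$-module $\widetilde V$ by $\widetilde V^m=(\cO(\Gamma^{m+1})\otimes V)^\Gamma$.
Take for $V$ the cotangent space of $\Gamma$ at the identity, with the coadjoint action.
The cotangent sequences of the torsors $\Gamma^{m+1}\to\Gamma\backslash\Gamma^{m+1}$ descend to exact sequences
\[
0\to\Omega_{O^m/K}\to\bigoplus_{[0]\to[m]}\widetilde V^m\xrightarrow{\ \text{sum}\ }\widetilde V^m\to0,
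\]
natural in $[m]\in\Delta$. The middle term is the free $O^\bullet$-module on $V$ placed in cosimplicial degree zero,
so it is projective. As $\Gamma$ is pro-reductive, $V$ is a sum of finite dimensional representations $V_a$.
Putting $W_a=V_a^\vee$, we obtain
\[
\Ext^{n+1}(\Omega_{O^\bullet/K},N)\simeq\Ext^{n+2}(\widetilde V,N)
\simeq\prod_aH^{n+2}(\widetilde W_a\otimes_{O^\bullet}N).
\]
Now $N$ is the part of $\cH^{\otimes\bullet}$ of weight $0$ and degree $-n$.
Hence $\widetilde W_a\otimes_{O^\bullet}N$ is a direct summand of the part $\delta=n$ of the cobar complex
$W_a\otimes\cH^{\otimes\bullet}$. Its cohomology in degree $n+2$ vanishes by \eqref{vanish}.

All obstructions vanish, and in the limit we get a section $O^\bullet\to C^\bullet\to B^\bullet$ of the truncation.
Applying $|-|$ and $\Spec$ gives a retraction $\sG\to\Gamma$ of $\Gamma\to\sG$.
The induced retraction $G\to\Gamma$ kills $U$, since the image of $U$ is a normal pro-unipotent subgroup of $\Gamma$.
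By (ii) it is therefore $\rho$. Finally, for discrete $R$ the space $\Gamma(R)$ is discrete, so the fiber $\sU$
satisfies $\pi_0\sU(R)=U(R)$.
\end{proof}

\section{Motivic Galois group of mixed motives}

We now apply Section 3 to motives.

\subsection{}\label{setup}
Let $\DM_\gm(k;K)$ be the rigid category of geometric motives over $k$ with coefficients in $K$ \cite{CD2}.
Let $\CHM_\cV$ be its full subcategory of retracts of finite sums of the objects $M(X)(n)[2n]$, with $X\in\cV$ and
$n\in\ZZ$. Let $\DM_{\gm,\cV}$ be the thick subcategory that it generates, so that $\DM_\cV=\Ind(\DM_{\gm,\cV})$.
For smooth projective $X$ and $Y$, with $Y$ of pure dimension $d$, one has
\[
\Ext^i(M(X)(n)[2n],M(Y)(m)[2m])=\textup{CH}^{d+m-n}(X\times Y,-i)\otimes K,
\]
which vanishes for $i>0$. So $(\DM_{\gm,\cV},\CHM_\cV)$ is a weighted category, and $\textup{h}\CHM_\cV$ is the
category of Chow motives generated by $\cV$.

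The classical realizations are the Betti realization ($k\subset\CC$, $K=\QQ$), the de Rham realization
($K=k$ of characteristic zero), the $l$-adic realization ($l$ invertible in $k$, $K=\QQ_l$) and the rigid realization
($k$ of characteristic $p$, $K=W(k)[1/p]$). Each is a fiber functor $\sR$ that carries $M(X)^\vee$ to the cohomology
complex of $X$; see \cite{CD1}, \cite[Section 5]{Tan}, \cite{Ay2}.
We denote the groups $\sG$, $G$, $G_{pure}$, $U$ of $\sR$ on $\DM_{\gm,\cV}$ by
\[
\sMG(\cV),\quad MG(\cV),\quad MG_{pure}(\cV),\quad UG(\cV).
\]
By the universal property of extension of scalars, one gets the same groups from motives with $\QQ$-coefficients,
which is the convention of \cite{Iw}.

We write $C(\cV)$ for the statement that the K\"unneth projectors of all members of $\cV$ are algebraic, and $D(\cV)$
for the statement that homological and numerical equivalence agree on all members of $\cV$.
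Both refer to the cohomology theory of $\sR$.

\begin{Theorem}\label{main}
Let $\sR$ be a classical realization.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item $MG(\cV)\simeq UG(\cV)\rtimes MG_{pure}(\cV)$, and $UG(\cV)$ is connected and pro-unipotent.
\item If $k$ has characteristic zero, $MG_{pure}(\cV)$ is the Tannaka dual of Andr\'e's motives modelled on $\cV$.
If $D(\cV)$ holds, it is the Tannaka dual of $NM_\cV$. In both cases it is the reductive quotient of $MG(\cV)$, and
$UG(\cV)$ is the unipotent radical.
\item If $D(\cV)$ holds, or if $k$ has characteristic zero and $C(\cV)$ holds, then
$\sMG(\cV)\simeq\sU(\cV)\rtimes MG_{pure}(\cV)$, where $\sU(\cV)$ has coarse moduli space $UG(\cV)$.
\end{enumerate}
\end{Theorem}

\begin{proof}
By Proposition~\ref{classical} below, $\sR$ is split on $\DM_\gm(k;K)$, hence on $\DM_{\gm,\cV}$.
So (i) follows from Theorem~\ref{abstract} (i) and (ii).

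The morphisms in Andr\'e's category are given by motivated cycles. These are the classes
$\textup{pr}_{X*}(a\cup{*b})$, where $a$ and $b$ are algebraic classes on $X\times Y$ with $X,Y\in\cV$, and $*$ is a
Lefschetz involution \cite[2.1]{A1}. In each degree, $*$ is a power of the Lefschetz operator or the inverse of such
a power. A point of $MG_{pure}(\cV)$ preserves degrees and commutes with algebraic correspondences, so it commutes
with $*$ and fixes all motivated cycles. Conversely, a tensor automorphism that fixes the motivated cycles preserves
degrees, because the K\"unneth projectors are motivated \cite[2.2]{A1}.
Thus $MG_{pure}(\cV)$ is the group of tensor automorphisms of cohomology on Andr\'e's category; the usual change of
signs in the commutativity constraint does not affect this group.
In characteristic zero that category is tannakian and semisimple \cite[Th\'eor\`eme 0.4]{A1}, so $MG_{pure}(\cV)$ is
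pro-reductive.

The classical theories satisfy the hard Lefschetz theorem, and so $D(\cV)$ implies $C(\cV)$ (\cite{Kl},
\cite[Chapter 5]{A2}). Under $D(\cV)$ the category of homological motives generated by $\cV$ is $NM_\cV$, which is then
tannakian and semisimple \cite{Ja}. Its Tannaka dual is $MG_{pure}(\cV)$ by definition, and is pro-reductive.
Together with (i), this proves (ii). Under the hypotheses of (iii) we may now apply Theorem~\ref{abstract} (iii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{intro2}]
We must verify $D(\cV)$. A numerically trivial cycle stays so over $\bar k$, so we may assume that $k$ is
algebraically closed.

The standard conjecture of Lefschetz type holds for abelian varieties, curves, surfaces and smooth complete
intersections. It is stable under products, and in characteristic zero it implies that homological and numerical
equivalence agree (\cite{Li}, \cite{Kl}). This proves (i).

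For (ii) it suffices to treat cycles on an abelian variety $Y$ in characteristic $p$.
The Hodge conjecture holds for complex CM abelian varieties \cite{OAI}.
By theorems of Milne, it implies the Tate conjecture for abelian varieties over finite fields \cite{Mi1}, and the
agreement of numerical and $l$-adic homological equivalence on all abelian varieties \cite[Theorem 3.3]{Mi2}.
This settles the $l$-adic case.
For rigid cohomology, let $z$ be a numerically trivial cycle on $Y$. Spread $(Y,z)$ out over a smooth connected affine
$\bar\FF_p$-scheme $S$. The specialization of $z$ at a closed point of $S$ has $l$-adic class zero, so it is
numerically trivial. It is then rationally trivial, since rational and numerical equivalence agree on an abelian variety
over a finite field that satisfies the Tate conjecture \cite{Ka}.
Regard $z$ as a morphism of motives over $S_k$, and apply Lemma~\ref{constant} to its source, target and cone.
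The rank of its rigid realization is then the same at all $k$-points of $S_k$, and hence is zero.
\end{proof}

\begin{Remark}
Let $\cV$ be generated by an abelian variety $X$ of dimension $g>0$. A polarization makes $K(1)[2]$ a retract of $M(X)$,
so $\DM_\cV$ is the category $\DM_X$ of \cite{Iw}, with coefficients $K$.
Since $M_1(X)$ generates $\CHM_\cV$, the group $MG_{pure}(\cV)$ embeds in $\GL_{2g}$, and $UG(\cV)$ is the kernel of
$MG(\cV)\to\GL_{2g}$. By \cite[Proposition 4.4]{Iw}, the fiber of $\sMG(\cV)\to\GL_{2g}$ is
$\Spec(K\otimes_{A_X}K)$, where $A_X$ is the motivic algebra of $X$ over $K$.
So $UG(\cV)$ is the coarse moduli space of this bar construction, which is the unipotent group in \cite[Theorem 1.1]{Iw}.
\end{Remark}

\subsection{}
Assume $C(\cV)$. By \cite{KM} this holds for every $\cV$ when $k$ is algebraic over a finite field.
Let $HM_\cV$ be the idempotent completion of the quotient of $\textup{h}\CHM_\cV$ by the morphisms killed by $H^*\sR$.
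Take $NM_\cV$ with coefficients $K$, and let $\nu:HM_\cV\to NM_\cV$ be the projection. We use two known facts.
\begin{itemize}
\item The category $NM_\cV$ is semisimple, and tannakian after the change of signs. The kernel of $\nu$ on each
endomorphism algebra is nilpotent (Jannsen \cite{Ja}).
\item The functor $\nu$ has a $K$-linear symmetric monoidal section $s$ (Andr\'e and Kahn \cite{AK1}, \cite{AK2}).
\end{itemize}
By the first fact $\nu$ is full and conservative. Hence $s\nu(M)\simeq M$ for every $M\in HM_\cV$, though not
necessarily naturally in $M$. Let $MG_{num}(\cV)$ be the Tannaka dual of $NM_\cV$ for the fiber functor $H^*\sR\circ s$.

\begin{Theorem}\label{numerical}
Assume $C(\cV)$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item There is a fiber functor $\sR_{num}$ on $\DM_{\gm,\cV}$ with $\sR_{num}(M)\simeq\sR(M)$ for each $M\in\CHM_\cV$,
whose derived automorphism group has the form $\sU\rtimes MG_{num}(\cV)$. The coarse moduli space of this group is
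$U\rtimes MG_{num}(\cV)$, with $U$ connected and pro-unipotent.
\item Suppose that $\cV$ is generated by one scheme. The reductive quotient of $MG(\cV)$ is isomorphic to $MG_{num}(\cV)$
over $\bar K$ if and only if $D(\cV)$ holds.
\end{enumerate}
\end{Theorem}

\begin{proof}
By (E), the composite
\[
\CHM_\cV\to NM_\cV\xrightarrow{\ s\ }HM_\cV\xrightarrow{H^*\sR}\Gr^\heartsuit
\]
extends to a tensor functor $\omega':\DM_{\gm,\cV}\to\Gr$. Put $\sR_{num}=|\omega'|$. This fiber functor is split.
If $M=\bigoplus_wM_w$ is the K\"unneth decomposition in $HM_\cV$, then $s\nu(M_w)\simeq M_w$ has cohomology only in degree $w$.
So $\sR_{num}$ has the stated values and satisfies the K\"unneth condition.
The functor $\textup{h}\CHM_\cV\to NM_\cV$ is full, and essentially surjective up to retracts.
Therefore the group $G_{pure}$ of $\sR_{num}$ is the pro-reductive group $MG_{num}(\cV)$.
Now (i) follows from Theorem~\ref{abstract}.

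In (ii), the sufficiency of $D(\cV)$ is part of Theorem~\ref{main}. For the converse, consider the homomorphism
$\iota:MG_{pure}(\cV)\to MG_{num}(\cV)$ induced by $s$. Both groups are algebraic, and $\iota$ is a closed immersion
because $s$ is essentially surjective.
By Theorem~\ref{main} (i), $MG(\cV)$ and $MG_{pure}(\cV)$ have the same reductive quotient.
Suppose that it is isomorphic to $MG_{num}(\cV)$ over $\bar K$.
Comparing dimensions, we see that $\iota$ is an isomorphism on identity components, so $MG_{pure}(\cV)$ is reductive.
Comparing the numbers of geometric components, we see that $\iota$ is an isomorphism.
So every morphism $s(N)\to s(N')$ in $HM_\cV$ induces an $MG_{num}(\cV)$-equivariant map on cohomology, and by Tannaka
duality it comes from a morphism $N\to N'$. Thus $s$ is full and essentially surjective.
Since $\nu s\simeq\textup{id}$, the functor $\nu$ is faithful, which gives $D(\cV)$.
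\end{proof}

\section{Classical Realizations}

\subsection{}
This Section proves the following statement, which was used in Theorem~\ref{main}.
The weights are given by the Chow motives of all smooth projective $k$-schemes, as in Section~\ref{setup}.

\begin{Proposition}\label{classical}
Every classical realization $\sR:\DM_\gm(k;K)\to\Mod_K$ is split.
\end{Proposition}

We first reduce it to the degeneration of spectral sequences.
Let $\omega$ be a fiber functor on a weighted category $(\cC,\cA)$.
Each $M\in\cC$ has a \emph{weight tower} \cite[Section 1.5]{Bo}: a finite filtration with graded pieces $M^a[-a]$, where
$M^a\in\cA$, and boundary maps $d^a:M^a\to M^{a+1}$. It gives a spectral sequence
\[
E_1^{a,w}=H^w\omega(M^a)\Longrightarrow H^{a+w}\omega(M).
\]
Put $b(M)=\dim H^*\omega(M)$. The rank of $d^a$ on $E_1$ is $\frac12(b(M^a)+b(M^{a+1})-b(\Cone d^a))$.
So the spectral sequence degenerates at $E_2$ if and only if
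\begin{equation}\label{count}
b(M)=\sum_{a\in\ZZ}\bigl(b(\Cone d^a)-b(M^a)\bigr),
\end{equation}
the right hand side being $\dim E_2$.

\begin{Lemma}\label{criterion}
If every $M\in\cC$ has a weight tower whose spectral sequence degenerates at $E_2$, then $\omega$ is split.
\end{Lemma}

\begin{proof}
{\it Step 1: The filtered functor} (compare \cite{HP}).
For $C\in\Mod_K$ let $\tau C\in\Fil$ be the connective cover of $C\otimes K[t^{\pm1}]$, so that $(\tau C)_w=\tau^{\le w}C$.
The functor $\tau$ is additive and lax symmetric monoidal. It is symmetric monoidal by the K\"unneth formula, since
$\tau C$ is the free $K[t]$-module on $H^*(C)\in\Gr^\heartsuit$.
By (E), the restriction of $\tau\omega$ to $\cA$ extends to a tensor functor $\omega^\fil:\cC\to\Fil$, and
$\omega^\fil_\infty\simeq\omega$. Put $\omega^\gr=\omega^\fil/t$. It carries $M\in\cA$ to $H^*\omega(M)\in\Gr^\heartsuit$.
We shall prove that $\omega\simeq|\omega^\gr|$.

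For $M\in\cC$, the bigraded $K[t]$-module $H^*\omega^\fil(M)$ is finitely generated.
So it is the sum of a free module of rank $b(M)$ and of some number $r$ of nonzero modules of the form $K[t]/t^e$.
Hence $\dim H^*\omega^\gr(M)=b(M)+2r$.
On the other hand, apply the weight $w$ component of $\omega^\gr$ to a weight tower of $M$.
The resulting spectral sequence has the single row $E_1^{*,w}$, so $\dim H^*\omega^\gr(M)=\dim E_2$.
The hypothesis now gives $r=0$. Thus $t$ is injective on $H^*\omega^\fil(M)$ for all $M\in\cC$.

\vspace{1mm}
{\it Step 2: A point on cohomology.}
Apply Lemma~\ref{isom} with $\alpha=\omega^\gr$, $\beta=\omega^\fil$ and $\Lambda=K[t]$.
Put $P=\beta(E)$ and $Q=H^*(P)$. The object $E$ is a direct sum of filtered colimits of objects of $\cC$ placed in various
weights. So $t$ is injective on $Q$, and $Q/tQ=H^*(\alpha(E))$. This is a bigraded Hopf algebra $\cH$.

By Lemma~\ref{smooth} there are compatible bigraded algebra sections $\cH\to Q/t^nQ$, $n\ge1$.
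The induced maps $\cH\otimes K[t]/t^n\to Q/t^nQ$ are isomorphisms, because $t$ is injective on $Q$.
Composing their inverses with the counit of $\cH$ gives compatible maps $Q\to K[t]/t^n$.
The tower $K[t]/t^n$ is eventually constant in each weight, so we obtain a map of bigraded $K[t]$-algebras $Q\to K[t]$.
Setting $t=1$ gives a map of graded algebras $f:H^*(P_\infty)\to K$.

\vspace{1mm}
{\it Step 3: Lifting the point.}
The algebra $P_\infty$ corepresents $R\mapsto\Isom(\omega\otimes R,|\omega^\gr|\otimes R)$ on $\CAlg_K$.
If $\Spec B$ is the automorphism group of $\omega$, it follows that $P_\infty\otimes P_\infty\simeq P_\infty\otimes B$ as
$P_\infty$-algebras. Take cohomology and base change along $f$. We get an isomorphism of graded algebras
$H^*(P_\infty)\simeq H^*(B)$. Hence Lemma~\ref{lift} applies to $P_\infty$, and $f$ comes from a map $P_\infty\to K$.
This map is an equivalence $\omega\simeq|\omega^\gr|$.
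\end{proof}

\subsection{}
We use the following standard properties. Geometric motives and morphisms between them spread out along filtered limits of
base schemes with affine transition maps \cite{CD2}, and they descend to finitely generated fields of coefficients.
An equivalence of Weil cohomology theories induces an equivalence of realization functors (\cite{CD1}, \cite[Section 1]{Ay2}).
This applies to the comparison isomorphisms, to extension of the base field, and to the actions of Galois groups and of
Frobenius. For the Galois action see also \cite[Proposition 5.1]{Iw}.

For rigid cohomology we need one more lemma.

\begin{Lemma}\label{constant}
Let $k$ be algebraically closed of characteristic $p$, let $K=W(k)[1/p]$, and let $T$ be a smooth connected affine $k$-scheme.
Let $N$ belong to the thick subcategory of $\DM_\gm(T;K)$ generated by the Tate twists of motives of smooth projective $T$-schemes.
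Then the total dimension $b(x^*N)$ of the rigid realization of $x^*N$ does not depend on $x\in T(k)$.
\end{Lemma}

\begin{proof}
Lift $T$ to a smooth formal $W(k)$-scheme $\operatorname{Spf}A$. The ring $A$ is a noetherian domain.
We use the relative overconvergent de Rham realization of Le Bras and Vezzani (\cite[Section 4]{LV}; see also \cite{EV}).
It gives an exact functor $\Phi$ from dualizable motives over $T$ to perfect $A[1/p]$-modules, which commutes with pullback and is
the rigid realization when $T$ is a point \cite{Ve}.
Thus, for $z:A\to W(k)$ with reduction $x\in T(k)$, the functor $z^*\Phi$ is the rigid realization of $x^*(-)$.
The target of $\Phi$ is $K$-linear, so $\Phi$ and this identification extend to coefficients $K$ on the subcategory in question.

Choose a nonzero $h\in A$ such that the cohomology of $\Phi(N)[1/h]$ is free, of total rank $r$ say.
For $x\in T(k)$, the ring $A$ embeds in its completion $W(k)[[y_1,\dots,y_d]]$ at $x$.
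A nonzero power series does not vanish on all of $(pW(k))^d$. So $x$ has a lift $z$ with $z(h)\neq0$, and then $b(x^*N)=r$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{classical}]
Fix a motive $M$ and a weight tower of $M$. By Lemma~\ref{criterion} it suffices to show that the spectral sequence degenerates
at $E_2$. This can be checked after extending the coefficients.

\vspace{1mm}
{\it The $l$-adic realization.}
We allow coefficients in any field containing $\QQ_l$.
The $M^a$ are retracts of sums of objects $M(X)(n)[2n]$, for finitely many smooth projective $X$.
These schemes, the retractions and the tower descend to a finitely generated subfield $k_0\subset k$.
The absolute Galois group of $k_0$ then acts on the spectral sequence.
The schemes $X$ extend to smooth projective schemes over a normal connected scheme $S$ of finite type over $\ZZ[1/l]$ with
function field $k_0$. Choose an element of the Galois group that maps to a geometric Frobenius element of $\pi_1(S)$ at some
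closed point. By smooth proper base change and Deligne's theorem \cite{De}, its eigenvalues on $E_1^{a,w}$ are Weil numbers of
weight $w$. The differentials $d_r$ with $r\ge2$ change $w$, so they vanish.

\vspace{1mm}
{\it The Betti and de Rham realizations.}
Choose an embedding $\QQ_l\subset\CC$. By Artin's comparison theorem and the previous case, the spectral sequences of the Betti
realization degenerate for all motives with coefficients $\CC$. This settles the Betti case.
In the de Rham case, the tower descends to $\DM_\gm(k_0;k_0)$ for a finitely generated subfield $k_0\subset k$.
We embed $k_0$ in $\CC$ and apply Grothendieck's comparison theorem.

\vspace{1mm}
{\it The rigid realization.}
We may assume that $k$ is algebraically closed.
Suppose first that the tower, together with its Chow motives, comes from a finite subfield $\FF_q$ of $k$.
The $q$-th power Frobenius then acts $K$-linearly on the spectral sequence. By Katz and Messing \cite{KM} its eigenvalues on
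$E_1^{a,w}$ are Weil numbers of weight $w$, and we conclude as before.

In general $k$ is a filtered union of smooth finitely generated $\bar\FF_p$-algebras.
So there are a smooth connected affine $\bar\FF_p$-scheme $S$ and a point $x\in S(k)$ such that our tower is the pullback along $x$
of a tower over $S$. We may assume that the terms $M^a$ of the latter are retracts of sums of objects $M(X)(n)[2n]$ with $X$ smooth
and projective over $S$. Let $y\in S(k)$ be given by a closed point of $S$.
The pullback along $y$ is a weight tower that comes from a finite field, so it satisfies \eqref{count}.
By Lemma~\ref{constant} for $T=S_k$, every term of \eqref{count} has the same value at $x$ and at $y$.
Hence \eqref{count} holds at $x$, and the spectral sequence degenerates.
\end{proof}

\end{document}
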